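\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sym}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Birational and modular symbols]{A short proof of the comparison theorem for equivariant birational types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Kresch and Tschinkel that the groups of birational and of modular symbols agree over $\bQ$, by evaluating one finite sum in two ways.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $G$ be a nontrivial finite abelian group, $A$ its character group, and $n\ge 2$.
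Kontsevich, Pestun, and Tschinkel \cite{KPT} attached an equivariant birational invariant to generically free $G$-actions on smooth projective $n$-folds in characteristic zero. It records the tangent weights along the fixed locus and takes values in an abelian group $\cB_n(G)$. They also introduced a variant $\cM_n(G)$, which carries Hecke operators and is related to the cohomology of arithmetic groups.

We use the presentations of these groups given in \cite[Section 1]{KT}. Both are generated by \emph{symbols}, that is, by unordered $n$-tuples of elements of $A$ that generate $A$. We write
\[
[a_1,\ldots,a_n]\in \cB_n(G),\qquad \langle a_1,\ldots,a_n\rangle\in \cM_n(G).
\]
The relations are as follows. Here and below, trailing dots stand for entries that are the same in all terms of a formula.
\begin{itemize}
\item[($\mathbf B$)] {\bf Blow-up:} in $\cB_n(G)$,
\[
[x,y,\ldots]=
\begin{cases}
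[x,y-x,\ldots]+[x-y,y,\ldots], & x\ne y,\\
[0,x,\ldots], & x=y.
\end{cases}
\]
\item[($\mathbf M$)] {\bf Modular blow-up:} in $\cM_n(G)$, for all $x$ and $y$,
\[
\langle x,y,\ldots\rangle=\langle x,y-x,\ldots\rangle+\langle x-y,y,\ldots\rangle.
\]
\end{itemize}
The case $x=y=0$ of ($\mathbf M$) says that $\langle 0,0,\ldots\rangle=0$. So the comparison homomorphism of \cite{KPT} can be written as
\[
\mu\colon \cB_n(G)\to \cM_n(G),\qquad
[a_1,\ldots,a_n]\mapsto 2^{z}\langle a_1,\ldots,a_n\rangle,
\]
where $z$ is the number of entries equal to zero.

\subsection*{Antisymmetry}
Let $\cB_n^-(G)$ and $\cM_n^-(G)$ be the quotients by the relations
\[
[-x,\ldots]=-[x,\ldots],\qquad \text{respectively,}\qquad
\langle -x,\ldots\rangle=-\langle x,\ldots\rangle,
\]
and let $\mu^-\colon \cB_n^-(G)\to \cM_n^-(G)$ be the map induced by $\mu$.

\medskip

The purpose of this note is to give a short, self-contained proof of the following theorem, conjectured for $\mu$ in \cite[Conjecture 8]{KPT}.

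\begin{theo}[{Kresch--Tschinkel \cite[Theorem 1.2]{KT}}]
\label{theo:compare}
The maps $\mu\otimes\bQ$ and $\mu^-\otimes\bQ$ are isomorphisms.
\end{theo}

The assumption that $G$ is nontrivial, implicit in \cite{KT} for $\mu$, is necessary: for the trivial group, $\cB_n(G)=\bZ$ and $\cM_n(G)=0$.

As observed in \cite[Section 3]{KPT}, the point is to show that the symbols $[0,0,\ldots]$ are torsion. The proof in \cite{KT} reduces this to $G=\bZ/N\bZ$, and then to a theorem in dimension two, due to Hassett, Kresch, and Tschinkel \cite[Proposition 3.2]{HKT}: the class $[a,0]+[-a,0]$ is torsion. That theorem is proved by forming a sum of four symbols, showing that it is invariant under $\mathrm{SL}_2(\bZ/N\bZ)$, and averaging it over all generating pairs, which form a single orbit.

Our proof needs neither reduction, nor the auxiliary class, nor the group action. In a symbol $[0,0,a,\ldots]$ with $a\ne 0$, we keep $a$ fixed and let the first two entries run through the subgroup $\bZ a$. For suitably normalized symbols, the resulting sum equals both its term at the origin and $|\bZ a|^2$ times that term.

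The two identities that we use have appeared before, and we prove them again here:
\begin{itemize}
\item The observation that a sum of symbols may equal twice itself is taken from the proof of \cite[Proposition 3.2]{HKT}, which follows \cite{KPT}. Our normalization of symbols is also used there, for $n=2$.
\item The identity \eqref{eqn:reflect} is \cite[Lemma 2.2]{KT} in the case of $\cB_2(\bZ/p\bZ)$. The same computation in $\cM_n(G)$ was made by Zhang \cite[Lemma 4.1]{Zhang}.
\end{itemize}
What appears to be new is to apply the second identity to each of two entries in turn, against a fixed third entry.

Theorem~\ref{theo:compare} is proved in Section~\ref{sect:compare}. Section~\ref{sect:integral} is a supplement, not needed for that proof. It recovers the annihilator $(p^2-1)/24$, found in \cite{KT} for $G=\bZ/p\bZ$, and extends it to every $G$ of order divisible by $p$.

\section{Comparison}
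\label{sect:compare}

We will deduce Theorem~\ref{theo:compare} from the following statement.

\begin{theo}
\label{theo:vanish}
Every symbol $[0,0,\ldots]$ vanishes in $\cB_n(G)\otimes\bQ$.
\end{theo}

With $z$ the number of zero entries, as before, put
\[
\sym{a_1,\ldots,a_n}:=2^{-z}[a_1,\ldots,a_n]\in \cB_n(G)\otimes\bQ.
\]

\begin{lemm}
\label{lemm:present}
In these generators, the defining relations of the vector space $\cB_n(G)\otimes\bQ$ are
\begin{equation}
\label{eqn:rel}
\sym{x,y,\ldots}=\sym{x,y-x,\ldots}+\sym{x-y,y,\ldots},\qquad (x,y)\ne(0,0).
\end{equation}
\end{lemm}

\begin{proof}
If $x$ and $y$ are nonzero and distinct, the three symbols in ($\mathbf B$) have the same number of zeros, so ($\mathbf B$) is equivalent to \eqref{eqn:rel}.
If $x=y\ne 0$, both relations say that $\sym{x,x,\ldots}=2\sym{0,x,\ldots}$.
If exactly one of $x,y$ is zero, say $y$, both say that $\sym{x,-x,\ldots}=0$.
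If $x=y=0$, then ($\mathbf B$) is a tautology.
\end{proof}

\begin{lemm}
\label{lemm:mean}
Let $[0,a,\ldots]$ be a symbol in which $a$ has order $N>1$. Then
\[
\sum_{x\in \bZ a}\sym{x,a,\ldots}=N\sym{0,a,\ldots}.
\]
\end{lemm}

\begin{proof}
Since $a\ne0$, relation \eqref{eqn:rel} gives, for every $x\in \bZ a$,
\begin{equation}
\label{eqn:two}
\begin{aligned}
\sym{x,a,\ldots}&=\sym{x,a-x,\ldots}+\sym{x-a,a,\ldots},\\
\sym{a-x,a,\ldots}&=\sym{a-x,x,\ldots}+\sym{-x,a,\ldots}.
\end{aligned}
\end{equation}
Subtracting, we see that $\sym{x,a,\ldots}+\sym{-x,a,\ldots}$ does not change when $x$ is replaced by $x-a$. Hence it is equal to its value at $x=0$:
\begin{equation}
\label{eqn:reflect}
\sym{x,a,\ldots}+\sym{-x,a,\ldots}=2\sym{0,a,\ldots}.
\end{equation}
Sum over $x\in\bZ a$ and divide by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:vanish}]
Since $A\ne 0$, the symbol has the form $[0,0,a,\ldots]$, with $a$ of order $N>1$. Put
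\[
S:=\sum_{\substack{x,y\in\bZ a\\ (x,y)\ne(0,0)}}\sym{x,y,a,\ldots}.
\]
The maps $(x,y)\mapsto(x,y-x)$ and $(x,y)\mapsto(x-y,y)$ permute the index set. So \eqref{eqn:rel} gives $S=2S$, that is, $S=0$. On the other hand, Lemma~\ref{lemm:mean}, applied first to $x$ and then to $y$, gives
\[
\sum_{x,y\in\bZ a}\sym{x,y,a,\ldots}
=N\sum_{y\in\bZ a}\sym{0,y,a,\ldots}
=N^2\sym{0,0,a,\ldots}.
\]
Therefore $(N^2-1)\sym{0,0,a,\ldots}=S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:compare}]
The map $\mu\otimes\bQ$ sends $\sym{a_1,\ldots,a_n}$ to $\langle a_1,\ldots,a_n\rangle$. By Lemma~\ref{lemm:present}, it identifies $\cM_n(G)\otimes\bQ$ with the quotient of $\cB_n(G)\otimes\bQ$ by the remaining case $x=y=0$ of ($\mathbf M$), that is, by the relations $\sym{0,0,\ldots}=0$. These already hold, by Theorem~\ref{theo:vanish}. So $\mu\otimes\bQ$ is an isomorphism.

Changing the sign of an entry does not change $z$. Thus $\mu\otimes\bQ$ matches the antisymmetry relations on the two sides, up to powers of $2$, and $\mu^-\otimes\bQ$ is an isomorphism as well.
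\end{proof}

\section{Integral refinement}
\label{sect:integral}

Summing over unordered pairs, we can avoid division by $2$. For a prime $p$, put $m_p:=1$ if $p\le 5$, and $m_p:=(p^2-1)/24$ otherwise. The case $G=\bZ/p\bZ$ of the next result is \cite[Theorems 2.1(i) and 2.8(i)]{KT}.

\begin{theo}
\label{theo:integral}
Let $p$ be a prime dividing $|G|$. Then $m_p$ annihilates the following elements of $\cB_n(G)$: \\
$\mathrm{(i)}$ every class $[0,u,\ldots]+[0,-u,\ldots]$, where $u\in A$ has order $p$; \\
$\mathrm{(ii)}$ every symbol $[0,0,\ldots]$.
\end{theo}

\begin{proof}
For $a\ne 0$, relation ($\mathbf B$) for the pair $(a,0)$ gives $[a,-a,\ldots]=0$. We also have
\begin{equation}
\label{eqn:intreflect}
[x,a,\ldots]+[-x,a,\ldots]=[0,a,\ldots],\qquad 0\ne x\in\bZ a.
\end{equation}
Indeed, for $x\ne 0,a$, the relations \eqref{eqn:two}, written with square brackets, are instances of ($\mathbf B$). So the left side of \eqref{eqn:intreflect} is the same for all nonzero $x\in \bZ a$, and at $x=a$ it equals $[a,a,\ldots]=[0,a,\ldots]$.

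For $\mathrm{(i)}$, put $C:=\bZ u$ and omit the dots. For nonzero $x,y\in C$, \eqref{eqn:intreflect} gives
\[
\delta:=[0,y]+[0,-y]=[x,y]+[-x,y]+[x,-y]+[-x,-y].
\]
The right side is symmetric in $x$ and $y$, so $\delta$ does not depend on $y$. Let $T$ be the sum of the $[x,y]$ over all two-element subsets $\{x,y\}\subset C$. By ($\mathbf B$),
\[
T=\sum_{x\ne y}[x,y-x]=\sum_{y\ne 0}[x,y]=\sum_{x\ne y}[x,y]=2T,
\]
where the sums are over ordered pairs in $C$, and the third equality uses $[x,x]=[x,0]$. Thus $T=0$. For $p=2$ we get $\delta=2T=0$.

Let $p$ be odd. The subsets containing $0$ contribute $\frac{p-1}{2}\delta$ to $T$. We group the other $\binom{p-1}{2}$ subsets in two ways. First, the subsets $\{x,-x\}$ contribute nothing, and the rest fall into quadruples $\{\pm x,\pm y\}$, each contributing $\delta$. Hence
\[
0=T=\Bigl(\frac{p-1}{2}+\frac{(p-1)(p-3)}{8}\Bigr)\delta=\frac{p^2-1}{8}\,\delta,
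\]
which settles $p=3$. Second, for $p\ge 5$ the three translates of $\{0,x,y\}$ that contain $0$ are distinct. So the same subsets fall into triples $\{x,y\}$, $\{-x,y-x\}$, $\{-y,x-y\}$. By ($\mathbf B$) we have $[-x,y-x]=[-x,y]+[-y,y-x]$, so by \eqref{eqn:intreflect} each triple contributes $[0,y]+[0,-y]=\delta$. Hence
\[
0=T=\Bigl(\frac{p-1}{2}+\frac{(p-1)(p-2)}{6}\Bigr)\delta=\frac{p^2-1}{6}\,\delta.
\]
Subtracting the two equations gives $\frac{p^2-1}{24}\,\delta=0$.

For $\mathrm{(ii)}$, the entries of the symbol generate $A$, so one of them, say $a$, has order divisible by $p$. Choose $u\in\bZ a$ of order $p$. By \eqref{eqn:intreflect},
\[
[0,0,a,\ldots]=[0,u,a,\ldots]+[0,-u,a,\ldots],
\]
and $\mathrm{(i)}$ applies.
\end{proof}

In particular, if $|G|$ is divisible by $2$, $3$, or $5$, then all symbols $[0,0,\ldots]$ vanish in $\cB_n(G)$. Since Lemma~\ref{lemm:present} holds over $\bZ[1/2]$, the map $\mu$ is then an isomorphism after inverting $2$ alone. We do not address whether the bound $m_p$ is attained for $G=\bZ/p\bZ$ and $n=3$, as predicted in \cite[Conjecture 9]{KPT}.

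\end{document}
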